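# A direct proof that strong embeddability is closed under extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Ogle and Ramsey proved that strongly embeddable groups are closed under extensions. They deduced this from a gluing theorem for metric spaces and a theorem on group actions. We prove these results directly from the definitions. Once all vectors are made nonnegative, the gluing theorem follows from one union bound and one chain of inequalities, in which the terms we cannot control are discarded.

## 1. Statements

Metric spaces have finite balls; bounded geometry is not needed. Subsets carry the induced metric. Groups are countable and carry proper left-invariant metrics, and actions are isometric. A family of vectors $(a_x)_{x\in X}$ has *$(R,\varepsilon)$-variation* if $\|a_x-a_y\|\le\varepsilon$ whenever $d(x,y)\le R$.

Let $\mathcal F=(F_i)_{i\in I}$ be an indexed family of nonempty subsets of $X$.

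**Definition 1.** The space $X$ is *strongly embeddable relative to $\mathcal F$* if for all $R,\varepsilon>0$ there are unit vectors $a_x\in\ell^2(I)$, $x\in X$, with $(R,\varepsilon)$-variation, whose *tail*
$$
\tau_a(T)=\sup_{x\in X}\Big(\sum_{i:\ d(x,F_i)>T}|a_x(i)|^2\Big)^{1/2}
$$
tends to $0$ as $T\to\infty$. When $\mathcal F$ is the family of singletons, $X$ is called *strongly embeddable*.

The case of singletons is [JOR, Definition 4.1]. Taking for $\mathcal F$ the fibres of maps $\phi_1,\dots,\phi_n$ gives the *strongly embeddable families of maps* of [JOR, Definition 4.4]. Indeed, $w\in\phi_k(B_T(x))$ means that $d(x,\phi_k^{-1}(w))\le T$. Empty fibres can be omitted, since the tail condition forces their coordinates to vanish.

**Definition 2** ([JOR, Definitions 4.6 and 2.3]). The family $\mathcal F$ is *equi-strongly embeddable* if for all $R,\varepsilon>0$ there are unit vectors $b^i_s\in\ell^2(F_i)$, $s\in F_i$, with $(R,\varepsilon)$-variation on each $F_i$, such that
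$$
\tau_b(T)=\sup_{i\in I,\ s\in F_i}\Big(\sum_{z:\ d(s,z)>T}|b^i_s(z)|^2\Big)^{1/2}\longrightarrow0 .
$$
It is *equi-coarsely embeddable* if the same holds with $\ell^2(F_i)$ replaced by an arbitrary Hilbert space, and with $\tau_b$ replaced by
$$
\kappa_b(T)=\sup\big\{|\langle b^i_s,b^i_t\rangle| : i\in I,\ s,t\in F_i,\ d(s,t)\ge T\big\}.
$$

For a single space, the last condition is equivalent to coarse embeddability in Hilbert space [DG1; DG2, Proposition 2.1]. This is the only result quoted in the proofs below, and it is used only for conclusions about coarse embeddability.

**Theorem A (gluing).** *Let $X$ be strongly embeddable relative to $\mathcal F$.*

1. *If $\mathcal F$ is equi-strongly embeddable, then $X$ is strongly embeddable.*
2. *If $\mathcal F$ is equi-coarsely embeddable, then $X$ is coarsely embeddable.*

**Theorem B (extensions).** *Let $H$ be a normal subgroup of $G$. If $H$ and $G/H$ are strongly embeddable, then so is $G$.*

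**Theorem C (actions).** *Let $G$ act on a strongly embeddable space $Z$, with orbit representatives $z_j$ and stabilizers $H_j$. Then $G$ is strongly embeddable relative to the family of left cosets of the $H_j$. If there are finitely many orbits and every $H_j$ is strongly (respectively, coarsely) embeddable, then so is $G$.*

Theorem A contains Corollary 4.7 and Theorem 4.5 of [JOR]. Theorem B is their Theorem 4.14, and Theorem C contains their Theorems 4.12 and 4.13.

## 2. Earlier proofs and what is new

**The original proof.** In [JOR], the gluing theorem is proved for coarse embeddability, using a two-point form of the tail condition and a decomposition of the error into three terms. The strong case is referred to that argument. The extension theorem is then reached through the action theorem, which uses a lemma comparing balls and treats finite spaces separately. Further permanence results appear in [XW, LW].

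**The route through property A.** For spaces of bounded geometry, strong embeddability is equivalent to Yu's property A. This is essentially due to Brodzki, Niblo and Wright [BNW]; see [W, Theorem 1.2.4] and Remark 2 below. Theorem B is therefore equivalent to the extension theorem for property A, which in the language of exact groups is due to Kirchberg and Wassermann [KW]; see also [AR].

The shortest earlier proofs I know come from this equivalence. One first truncates and renormalizes the vectors, and then does one of the following.

- Convert the vectors to probability measures or partitions of unity, glue these, and convert back to $\ell^2$. The gluing uses amenable actions and a cross-section in [BO, §5.1], and enlarged covers in [DG2, §3].
- Build a positive definite kernel from a cocycle, as Jaudon does in [J, §3] following [DG1]. Then recover localized vectors in $\ell^2(G)$ from Tu's kernel characterization of property A [T, Proposition 3.2].

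**What is new.** The contribution is a shorter proof. The idea of multiplying a base vector by fibre vectors is classical, and I take its nearest-point form from [JOR], who follow [DG1]. What changes is the verification.

The earlier direct arguments bound an error from above. Every fibre then has to be accounted for, so distant fibres must be removed beforehand or given their own error term. We bound an inner product of nonnegative vectors from below, so distant fibres can be dropped from the sum. The same lower bound handles overlapping sets, and the resulting vectors lie in $\ell^2(X)$ from the start.

As a result, the proofs of Theorems A(1) and B use no truncation, renormalization, change of exponent, cocycle, enlarged cover or characterization of property A. They need only the triangle and Cauchy–Schwarz inequalities.

## 3. Gluing and extensions

### Proof of Theorem A(1)

Replacing coordinates by their absolute values preserves norms and tails and does not increase distances. We may therefore take all vectors nonnegative. Since $\|u-v\|^2=2-2\langle u,v\rangle$ for real unit vectors, small variation means inner products close to $1$.

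Fix $R>0$ and $0<\varepsilon<1/2$. Using Definitions 1 and 2, choose in this order:

- vectors $a_x$ with $\langle a_x,a_y\rangle\ge1-\varepsilon$ for $d(x,y)\le R$;
- a radius $S$ with $\tau_a(S)\le\varepsilon$;
- vectors $b^i_s$ with $\langle b^i_s,b^i_t\rangle\ge1-\varepsilon$ for $d(s,t)\le 2R+2S$.

Extend each $b^i_s$ by zero to $X$. For $x\in X$, let $x_i$ be a point of $F_i$ nearest to $x$, and put
$$
\xi_x(z)=\Big(\sum_i a_x(i)^2\,b^i_{x_i}(z)^2\Big)^{1/2}.
$$
Summing the squares over $z$ shows that $\xi_x$ is a unit vector of $\ell^2(X)$.

*Tail.* If $d(x,z)>2T$, then for each $i$ either $d(x,x_i)>T$ or $d(x_i,z)>T$. Hence
$$
\tau_\xi(2T)^2\le\tau_a(T)^2+\tau_b(T)^2\longrightarrow0 .
$$

*Variation.* Let $d(x,y)\le R$. If $d(x,F_i)\le S$, then $d(y,F_i)\le R+S$, and so $d(x_i,y_i)\le 2R+2S$. Therefore
$$
\begin{aligned}
\langle\xi_x,\xi_y\rangle
&\ \ge\ \sum_i a_x(i)a_y(i)\,\langle b^i_{x_i},b^i_{y_i}\rangle\\
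&\ \ge\ (1-\varepsilon)\sum_{i:\ d(x,F_i)\le S}a_x(i)a_y(i)\\
&\ \ge\ (1-\varepsilon)\big(\langle a_x,a_y\rangle-\tau_a(S)\big)\ \ge\ 1-3\varepsilon .
\end{aligned}\tag{$*$}
$$
The first inequality is Cauchy–Schwarz in $i$, applied at each $z$. The second discards nonnegative terms and uses the choice of $b$. The third is Cauchy–Schwarz on the omitted indices. Since $\varepsilon$ is arbitrary, $X$ is strongly embeddable. ∎

### Proof of Theorem B

Give $H$ the induced metric and $G/H$ the quotient metric. For $x,y\in G$ and a coset $C$,
$$
d_{G/H}(xH,yH)\le d(x,y),\qquad d_{G/H}(xH,C)=d(x,C).
$$
Thus, if $(\beta_q)_{q\in G/H}$ has $(R,\varepsilon)$-variation, so does $a_x=\beta_{xH}$, and $\tau_a=\tau_\beta$. Hence $G$ is strongly embeddable relative to the cosets of $H$. These are all isometric to $H$, so they form an equi-strongly embeddable family. Apply Theorem A(1). ∎

The choice of metrics is immaterial. Given two proper left-invariant metrics on a group, each ball about the identity in one is finite, so it lies in a ball of the other. By invariance the same radii work at every centre. The two metrics therefore give the same condition in Definition 1.

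## 4. Coarse embeddings and actions

### Proof of Theorem A(2)

Replacing $b^i_s$ by $b^i_s\otimes\overline{b^i_s}$ replaces each inner product by its squared modulus. We may therefore assume that the inner products $\langle b^i_s,b^i_t\rangle$ in Definition 2 are nonnegative.

Choose $a\ge0$, $S$, $b$ and the points $x_i$ as in Section 3, and form the unit vectors
$$
\eta_x=\bigoplus_i a_x(i)\,b^i_{x_i}.
$$
Then $\langle\eta_x,\eta_y\rangle$ equals the first sum in $(*)$. The rest of $(*)$ shows that it is at least $1-3\varepsilon$ when $d(x,y)\le R$.

If $d(x,y)\ge3T$, then each $i$ satisfies $d(x,x_i)>T$, or $d(y,y_i)>T$, or $d(x_i,y_i)\ge T$. Applying Cauchy–Schwarz to each of these three sets of indices gives
$$
0\le\langle\eta_x,\eta_y\rangle\le2\tau_a(T)+\kappa_b(T).
$$
The right side tends to $0$, so $X$ satisfies the criterion for coarse embeddability recalled in Section 1. ∎

### Proof of Theorem C

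For $w$ in the orbit of $z_j$, put $F_w=\{g\in G: gz_j=w\}$. Then $(F_w)_{w\in Z}$ is the family of left cosets of the $H_j$, and $F_{gw}=gF_w$.

Fix $o\in Z$ and $R,\varepsilon>0$. Since balls are finite, we can define
$$
R'=\max_{d(1,g)\le R}d(o,go),\qquad S(T)=\max_{d(o,v)\le T}d(1,F_v).
$$
Choose unit vectors $\beta_z\in\ell^2(Z)$ with $(R',\varepsilon)$-variation and $\tau_\beta\to0$, and put $a_g=\beta_{go}$.

Since $d(go,ho)=d(o,g^{-1}ho)$, the family $(a_g)$ has $(R,\varepsilon)$-variation. If $d(go,w)\le T$, then
$$
d(g,F_w)=d(1,F_{g^{-1}w})\le S(T).
$$
Hence $\tau_a(S(T))\le\tau_\beta(T)$. As $\tau_a$ is nonincreasing, it tends to $0$. This proves the first assertion.

If there are finitely many orbits, the cosets are isometric copies of finitely many spaces $H_j$. They therefore form an equi-strongly (respectively, equi-coarsely) embeddable family, and Theorem A applies. ∎

## 5. Two remarks on property A

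Neither remark is used above.

**Remark 1.** Theorem A also gives Corollaries 4.8 and 4.9 of [JOR]: if $G$ has property A relative to $H_1,\dots,H_n$, and each $H_k$ is strongly (respectively, coarsely) embeddable, then so is $G$.

Indeed, let $K=\bigsqcup_k G/H_k$. Relative property A supplies finite nonempty sets $A_x\subset K\times\mathbb N$ that involve only cosets within a fixed distance of $x$, with $|A_x\triangle A_y|<\varepsilon|A_x|$ whenever $d(x,y)<R$. The unit vectors
$$
a_x(C)=\big(|A_x\cap(\{C\}\times\mathbb N)|\,/\,|A_x|\big)^{1/2}
$$
have eventually zero tail, and for $d(x,y)<R$ they satisfy
$$
\langle a_x,a_y\rangle\ge\frac{|A_x\cap A_y|}{\sqrt{|A_x||A_y|}}\ge1-\varepsilon .
$$
So $G$ is strongly embeddable relative to the cosets.

**Remark 2.** In Definition 1, choose $S$ with $\tau_a(S)\le\varepsilon<1$. Deleting the coordinates with $d(x,F_i)>S$ and renormalizing moves each $a_x$ by at most $2\varepsilon$. The new vectors have $(R,5\varepsilon)$-variation and zero tail beyond $S$.

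For singletons in a space of bounded geometry, this is the standard $\ell^2$ form of property A [T; W, Theorem 1.2.4]. This is the equivalence mentioned in Section 2, and it shows that Section 3 also proves the extension theorem for property A. Moreover, [AGS] constructs a coarsely embeddable space of bounded geometry without property A. So the question in [JOR] of whether strong and coarse embeddability coincide has a negative answer.
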